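\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definition-and-remark}[theorem]{Definition and Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\gp}{{\sf p}}
\newcommand{\gs}{{\sf s}}
\newcommand{\gt}{{\sf t}}
\newcommand{\gx}{{\sf x}}
\newcommand{\gy}{{\sf y}}
\newcommand{\gc}{{\sf c}}
\newcommand{\gv}{{\sf v}}

\begin{document}

\begin{center}
{\bf\Large Free probability and the exponents of random walks on groups,}

\vspace{6pt}

{\bf\Large with an explicit transcendental spectral radius}
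\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct a finitely generated non-amenable group which carries, for
every real $\alpha \geq 3/2$, a symmetric, finitely supported, generating
random walk with return probabilities asymptotic to $C\rho^n n^{-\alpha}$.
The proof follows the functional equation of the $R$-transform up to its
first singularity. The same method shows that the exponents occurring on
right-angled Artin groups are dense in $[3/2,\infty)$. It also gives a
finitely presented linear group whose simple random walk has a
transcendental spectral radius, computed in closed form.
\end{abstract}

\section{Introduction}

A probability measure $\mu$ on a group $\Gamma$ will be called
{\em admissible} when it is symmetric and its support is a finite generating
set. One says that $\mu$ satisfies a {\em local limit theorem with exponent
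$\alpha$} when
\begin{equation} \label{eqn:llt}
\mu^{*n}(e) \sim C \rho^n n^{-\alpha} \quad (n \to \infty)
\end{equation}
for some $C>0$. The number $\rho$ is the {\em spectral radius} of the walk,
and $\rho<1$ precisely when $\Gamma$ is non-amenable. We are concerned with
the following problem: which exponents occur on non-amenable groups, and how
many of them can occur on one group?

On free groups \cite{L1993}, and on all non-elementary hyperbolic groups
\cite{G2014}, the exponent is always $3/2$. Gerl \cite{G1981} conjectured
that the exponent is an invariant of the group. This was disproved by
Cartwright \cite{C1988, C1989}, who found both $3/2$ and $d/2$ on
$\bZ^d * \bZ^d$ for $d \geq 5$. Candellero and Gilch \cite{CG2012} took up a
question of Saloff-Coste on whether a wider range of behaviours is possible,
and obtained any finite number of half-integer exponents on a suitable free
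product. Dussaule, Peign\'e and Tapie \cite{DPT2024} then discovered the
exponent $5/3$, at a phase transition on $\bZ^3 * \bZ^5$. Continuously varying
exponents are known for heavy-tailed steps, and for diffusions on
non-unimodular Lie groups \cite{V1996}. But for admissible measures, to our
knowledge, every exponent found so far is rational, and no group has been
shown to carry infinitely many. The only expected restriction is the folklore
conjecture $\alpha \geq 3/2$, recorded in \cite{T2022}. We prove that
everything it allows does happen, on a single group.

\begin{theorem} \label{thm:11}
There is an explicit non-amenable group $\Gamma$ on $8$ generators with the
following property. For every real $\alpha \geq 3/2$, some admissible measure
on $\Gamma$, supported on $17$ elements, satisfies (\ref{eqn:llt}) with
exponent $\alpha$.
\end{theorem}

Our starting point is Nica's treatment \cite{N2015} of the irreducible
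meandric systems of Lando and Zvonkin \cite{LZ1992}. He identifies their
generating function as the $R$-transform of a product of two classically
independent variables. He then locates its singularity by moving $z$ and
$w = z(1+M(z))$ together in the equation $R(w) = M(z)$. This explains the
appearance of $\pi$ in the growth rate: the {\em position} of the singularity
of $R$ involves a {\em value} of the moment series $M$. We apply this
mechanism to groups which mix classical and free independence. (For free
products the functional equation itself is a classical tool; see Sections 9
and 17 of \cite{W2000}.)

The method also has consequences for finitely presented groups. In the next
statement, $F_2$ is the free group of rank $2$, and $S \subset F_2$ consists
of the two free generators and their inverses.

\begin{theorem} \label{thm:12}
$1^o$ The exponents of admissible measures on non-amenable right-angled Artin
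groups include a dense subset of $[3/2,\infty)$.

$2^o$ Let $\Lambda$ be the subgroup of index $2$ in $F_2 \times F_2$ generated
by $S \times S$. The simple random walk on $\Lambda * \Lambda$, with respect
to the two copies of $S \times S$, has spectral radius
\begin{equation} \label{eqn:rho}
\rho = \frac34 - \frac{7\pi}{64\sqrt3 \, \log(2+\sqrt3) - 24\pi}
\approx 0.43846 .
\end{equation}
This number is transcendental.
\end{theorem}

The existence of transcendental spectral radii for simple random walks is due
to Kassabov and Pak \cite{KP2024}, by a cardinality argument. Bodart and Osin
\cite{BO2026} gave finitely presented examples by computability methods, and
also a finitely generated example with decidable word problem. The group
$\Lambda * \Lambda$ has both properties at once. It is moreover linear, being
a subgroup of a right-angled Artin group, and its spectral radius is explicit.

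Section 2 collects the facts we need about $R$-transforms. In Section 3 we
build a central extension of a lamplighter group, in which closed paths
produce a heavy-tailed central coordinate. Theorem \ref{thm:11} is proved in
Section 4, and Theorem \ref{thm:12} in Section 5.

\section{Background on $R$-transforms and spectral edges}

We refer to \cite{NS2006} for free probability. Throughout the paper,
$f \simeq g$ means that $f/g$ tends to a limit in $(0,\infty)$.

\begin{definition-and-remark} \label{def:21}
$1^o$ Let $m$ be a compactly supported probability measure on $\bR$, and let
$\lambda$ be the maximum of its support. We say that $m$ has
{\em type $(\alpha,\gamma)$} when
\[
m([\lambda-\delta,\lambda]) \simeq \delta^{\alpha} |\log\delta|^{-\gamma}
\quad (\delta \downarrow 0).
\]

$2^o$ An element $X \in \bC\Gamma$ is {\em admissible} when it is a positive
multiple of an admissible measure. Its distribution $m_X$ is taken with
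respect to the canonical trace $\tau$, and we write $\lambda_X$, etc., for
the objects attached to $m_X$. The moments of $X$ are non-negative, so $m_X$
is supported in $[-\lambda_X,\lambda_X]$.

If $D$ is the sum of the coefficients of $1+X$, then $\mu = (1+X)/D$ is
admissible and $\mu^{*n}(e) = D^{-n}\int (1+t)^n \, dm_X(t)$. Up to an
exponentially smaller error, only a neighbourhood of $\lambda_X$ contributes
to this integral. Hence {\em if $X$ has type $(\alpha,0)$, then $\mu$
satisfies (\ref{eqn:llt}) with exponent $\alpha$.}
\end{definition-and-remark}

\begin{notation-and-remark} \label{def:22}
Let $m$ and $\lambda$ be as above.

$1^o$ Put $M(z) = \sum_{n \geq 1} z^n \int t^n \, dm(t)$. The $R$-transform is
determined near $0$ by
\begin{equation} \label{eqn:R}
R\bigl( z(1+M(z)) \bigr) = M(z).
\end{equation}
Equivalently, $K(w) := (1+R(w))/w$ is the inverse function of the Cauchy
transform $G(\zeta) = \int (\zeta-t)^{-1} dm(t)$. By Stieltjes inversion, $G$
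has no analytic continuation from $(\lambda,\infty)$ across $\lambda$.

$2^o$ $R$-transforms of free elements add, and $R_{rX}(w) = R_X(rw)$. For a
generator $\gv$ of $\bZ$ one has $R_{\gv+\gv^{-1}}(w) = \sqrt{1+4w^2}-1$. Thus
the sum $\eta \in \bC F_2$ of the elements of $S$ has
\begin{equation} \label{eqn:eta}
K_{\eta}(w) = \frac{2\sqrt{1+4w^2}-1}{w}, \qquad
w^2 K_{\eta}'(w) = 1 - \frac{2}{\sqrt{1+4w^2}} .
\end{equation}

$3^o$ Put $J = -G'/G^2$ on $(\lambda,\infty)$. The Cauchy--Schwarz inequality
gives $J \geq 1$ and $J' = (2G'^2 - GG'')/G^3 \leq 0$. Consequently
\begin{equation} \label{eqn:J}
w^2 K'(w) = -1/J(K(w))
\end{equation}
is a non-decreasing function of $w \in (0, G(\lambda+))$.

$4^o$ Let $\alpha>0$ and let $k>\alpha-1$ be an integer. Then $m$ has type
$(\alpha,\gamma)$ if and only if
\begin{equation} \label{eqn:tauber}
|G^{(k)}(\lambda+\delta)| \simeq \delta^{\alpha-1-k} |\log\delta|^{-\gamma}
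\quad (\delta \downarrow 0).
\end{equation}
This is Karamata's theorem for Stieltjes transforms
\cite[Sections 1.6, 1.7]{BGT1987}, after the substitution
$t \mapsto 1/(\lambda-t)$.
\end{notation-and-remark}

\begin{lemma} \label{lemma:23}
Suppose that $K$ continues analytically to a bounded interval $(0,w_*)$, that
$K'<0$ there, and that $\lambda_* := K(w_*-)$ is finite.

$1^o$ One has $\lambda \leq \lambda_*$, and $G = K^{-1}$ on
$(\lambda_*,\infty)$.

$2^o$ If $K$ is analytic at $w_*$, with $K'(w_*)=0$ and $K''(w_*)>0$, then
$\lambda = \lambda_*$ and
\[
m([\lambda-\delta,\lambda]) = \frac{2}{3\pi} \sqrt{\frac{2}{K''(w_*)}} \,
\delta^{3/2} \, (1+O(\delta)).
\]
The error term is uniform over compact families of such functions, analytic
on a common complex neighbourhood of their critical points.
\end{lemma}

\begin{proof}
The function $K^{-1}$ is analytic on $(\lambda_*,\infty)$ and agrees with $G$
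near infinity. Since $G$ cannot be continued across $\lambda$, we get $1^o$.
For $2^o$, write $K-\lambda_* = \phi^2$ near $w_*$, with $\phi$ analytic and
$\phi'(w_*) = -\sqrt{K''(w_*)/2}$. Then
$G(\zeta) = \phi^{-1}(\sqrt{\zeta-\lambda_*})$ in a slit disc around
$\lambda_*$. By Stieltjes inversion, $m$ has density
$\pi^{-1}\sqrt{2x/K''(w_*)}\,(1+O(x))$ at $\lambda_*-x$, and no atom at
$\lambda_*$. The radius of the disc and the bounds on $\phi^{-1}$ are uniform
in a compact family.
\end{proof}

\section{Lamplighter loops and their irreducible pieces}

The group defined next is a variant of P. Hall's central extensions of wreath
products \cite{H1954}. Recall that a word is {\em primitive} if it is not a
proper power, and that a {\em Lyndon word} is a primitive word which comes
first, lexicographically, among its cyclic shifts.

\begin{definition} \label{def:31}
$1^o$ Let $F$ be the free group on $\gp,\gs,\gt$. For $j \geq 1$ put
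$N_j = 2^j$ and $\gp_j = \gp\,\gs^{2N_j}$. Put $\sigma_j = 0$ for even $j$ and
$\sigma_j = 3$ for odd $j$. Let $W_j \subset F$ consist of the elements
\[
f = \gp_j^{\ell} \, u \, u' \, \gp_j^{\ell}, \qquad \ell \geq 1,
\]
where $u,u'$ are words of length $\ell$ in the alphabet $\{\gs,\gt\}$, the word
$u$ is Lyndon, and $u'$ is among the first $\min(\ell^{\sigma_j},2^{\ell})$
words in lexicographic order. We call $\ell$ the {\em level} of $f$. The
reduced form of $f$ ends in $\gp\,\gs^{2N_j}$, so $f$ determines $j$, and then
also $\ell,u,u'$. We may therefore put
\[
\chi(f) = \bigl( 2^{|u|_{\gs}} \, 3^{|u|_{\gt}} \bigr)^{N_j},
\]
where $|u|_{\gs}$ and $|u|_{\gt}$ count the two letters in $u$. Outside
$\bigcup_j W_j$ we put $\chi = 0$.

$2^o$ Consider triples $(\phi,\phi',k)$, where $\phi,\phi' : F \to \bZ$ are
finitely supported and $k \in \bZ$. They form a group under
\[
(\phi_1,\phi_1',k_1)(\phi_2,\phi_2',k_2) =
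\Bigl( \phi_1+\phi_2, \ \phi_1'+\phi_2', \
k_1+k_2+\sum_{g,h \in F} \phi_1(g)\chi(g^{-1}h)\phi_2'(h) \Bigr).
\]
Let $H$ be the semidirect product of this group with $F$, which acts by left
translations. We denote $\gx = (\delta_e,0,0)$, $\gy = (0,\delta_e,0)$ and
$\gc = (0,0,1)$. Then $\gc$ is central of infinite order, and
$H/\langle \gc \rangle = \bZ^2 \wr F$.
\end{definition}

\begin{remark} \label{rem:32}
For the rest of this section we fix $j$, and write $N = N_j$,
$\sigma = \sigma_j$. The length $|f|$ and the Cayley tree of $F$ will refer to
the basis $\gp_j,\gs,\gt$.

$1^o$ The commutator of $\gx$ and $f\gy f^{-1}$ is $\gc^{\chi(f)}$. As $\chi$
takes the coprime values $2^N$ and $3^N$, the ten {\em letters}
$\gp_j^{\pm1}, \gs^{\pm1}, \gt^{\pm1}, \gx^{\pm1}, \gy^{\pm1}$ generate $H$.

$2^o$ For $i \neq j$ one has $\gp_i = \gp_j \gs^d$ with $|d| \geq N_i$. The
reduced form of an element of $W_i$ of level $\ell$ ends in
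$(\gp_j\gs^d)^{\ell}$, so its length is at least $N_i\ell$. Hence
\begin{equation} \label{eqn:chi}
\chi(f) \leq 3^{|f|} \ \mbox{ for } f \notin W_j, \qquad
\chi(f) \leq 3^{N|f|} \ \mbox{ for all } f \in F.
\end{equation}
\end{remark}

\begin{notation-and-remark} \label{def:33}
$1^o$ A {\em path} consists of a starting vertex in the tree and a word in the
ten letters. The letters from $F$ move along edges. The letters $\gx^{\pm1}$
and $\gy^{\pm1}$ add $\pm1$ to the first, respectively the second, of two
lamps at the current vertex. A {\em loop} is a path which ends where it began
and leaves all lamps unchanged. For a parameter $z>0$, the {\em weight} of a
path $\omega$ with $|\omega|$ letters is $z^{|\omega|}$.

$2^o$ For a loop $\omega$ and $g,h \in F$, put
$a_{g,h}(\omega) = \sum \epsilon\epsilon'$. The sum runs over all pairs
consisting of a letter $\gx^{\epsilon}$ read at $g$ and a later letter
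$\gy^{\epsilon'}$ read at $h$. Clearly
$\sum_{g,h}|a_{g,h}(\omega)| \leq |\omega|^2$. Since the changes of each lamp
add up to zero, $a_{g,h}$ is invariant under cyclic shifts of $\omega$. For a
loop starting at $e$, the product of the letters in $H$ is $\gc^{A(\omega)}$,
where
\begin{equation} \label{eqn:A}
A(\omega) = \sum_{g,h \in F} \chi(g^{-1}h) \, a_{g,h}(\omega).
\end{equation}

$3^o$ Let $\nu_z$ be the measure given by the weights on the set of loops
starting at $e$. It is finite for $z<1/10$. Our goal is to estimate
\[
\psi_z(\theta) := \int (1-\cos\theta A) \, d\nu_z, \qquad
\theta \in [-\pi,\pi].
\]
By Remark \ref{rem:32}.1, this is positive for $\theta \neq 0$.

$4^o$ For $k \neq 0$ and $g,h$ at distance $L \geq 1$, let $P_L(k)$ be the total
weight of the loops, with arbitrary starting vertex, which have $a_{g,h}=k$.
By the symmetry of the tree, it depends on $g,h$ only through $L$. By
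translation,
\begin{equation} \label{eqn:transl}
\sum_{g \in F} \nu_z(a_{g,gf}=k) = P_{|f|}(k), \qquad f \neq e.
\end{equation}
\end{notation-and-remark}

The next lemma uses a decomposition into irreducible pieces of the kind
familiar from Ornstein--Zernike theory; compare \cite{CC1986}.

\begin{lemma} \label{lemma:34}
For sufficiently small $z>0$ there is a number $b = b(z) = z^4(1+O(z))$,
continuous in $z$ and independent of $j$, such that
\[
|P_L(k) - c_k L b^L| \leq C k^{-4} b^L, \qquad L \geq 1, \ k \neq 0.
\]
Here $C$ and the $c_k$ depend on $z$, with $0 \leq c_k \leq Ck^{-4}$ and $c_1>0$.
\end{lemma}

\begin{proof}
Read cyclically, a loop with $a_{g,h} \neq 0$ makes at least four passages
between $g$ and $h$. Indeed, otherwise some cyclic shift has all its
$\gx$-letters at $g$ before all its $\gy$-letters at $h$, which gives
$a_{g,h}=0$. Call an edge of the segment $[g,h]$ {\em thin} if it is crossed
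exactly four times. The other edges of the segment are crossed at least six
times. At most $n10^n$ loops of length $n$ visit $g$, and $|k| \leq n^2$. So the
loops without thin edges contribute to $P_L(k)$ at most
\begin{equation} \label{eqn:nothin}
k^{-4} \sum_{n \geq 6L} n^9 (10z)^n = O(k^{-4} z^{4L}).
\end{equation}

Now consider a loop with a thin edge. It makes exactly four passages, and each
of them crosses each thin edge once. Call the loop {\em anchored} if its first
step crosses the thin edge nearest to $g$, in the direction of $g$. Exactly
two of the $n$ cyclic shifts of a loop of length $n$ are anchored. We may thus
count anchored loops only, with a factor $n/2$.

Removing the thin edges splits the tree into components, and splits an
anchored loop into the following {\em irreducible pieces}.
\begin{itemize}
\item In the component of $g$ there is an ordered pair of excursions from the
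first thin edge. They change the first lamp at $g$ by $k_1$ and by $-k_1$.
\item Between any two consecutive thin edges there is an ordered quadruple of
paths, running alternately forward and backward. We include in this piece the
second of the two thin edges, with its four crossings.
\item In the component of $h$ there is an ordered pair of excursions from the
last thin edge. They change the second lamp at $h$ by $k_2$ and by $-k_2$.
\end{itemize}
Each piece as a whole leaves all lamps unchanged, and crosses at least six
times every edge of $[g,h]$ inside its component. Moreover
$a_{g,h} = k_1k_2$. Conversely, any sequence of such pieces with
$k_1k_2 \neq 0$ assembles into a unique anchored loop.

Give weight $z^nq^i$ to a piece with $n$ letters which occupies $i$ edges of
$[g,h]$. Let $E_k(q)$ be the generating function of the end pieces with lamp
change $k \neq 0$ (it is the same at both ends), and let $I(q)$ be that of the
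middle pieces. Put $Q_k = \sum_{k_1k_2=k}E_{k_1}E_{k_2}$. The loops having a
thin edge contribute to $P_L(k)$ the coefficient of $q^L$ in
\begin{equation} \label{eqn:renewal}
\frac z2 \, \frac{\partial}{\partial z}
\left( \frac{z^4 q \, Q_k(q)}{1-I(q)} \right).
\end{equation}

For given $n$ and $i$ there are at most $(n+1)^3 10^n$ pieces of each kind. End
pieces have $n \geq 6i$ and $n \geq |k|$, while middle pieces have $n \geq 6i-2$.
For small $z$, all these series therefore converge absolutely on
$|q| \leq 2z^{-4}$, even after insertion of any fixed power of $n$. In
particular, $k^4Q_k$ and $k^4\partial_zQ_k$ are bounded on this disc, uniformly
in $k$.

The quadruple of empty paths contributes $z^4q$ to $I(q)$, and the same
bounds give $I(q) = z^4q+O(z)$ on the disc. So $I(q)=1$ has a unique positive
root $1/b$, where $b = z^4(1+O(z))$ is at least $z^4$ and is continuous in $z$.
The coefficients of $I$ are non-negative and the linear one is positive.
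Hence this root is simple, and is the only root in a slightly larger disc.
Thus (\ref{eqn:renewal}) has at most a double pole at $1/b$, and no other
singularity in that disc. Cauchy's formula, together with (\ref{eqn:nothin}),
gives the required estimate, with $c_k$ a fixed positive multiple of
$Q_k(1/b)$. Finally, the pair $(\gx,\gx^{-1})$ shows that $E_1(1/b) \geq z^2$,
so $c_1>0$.
\end{proof}

We fix $z_0 \in (0,1/100)$, independent of $j$, such that the lemma holds on
$(0,2z_0]$ and
\begin{equation} \label{eqn:z0}
b(2z) \leq 2^{1/8} \cdot 16\, b(z), \qquad 9\,b(z)^4 \leq 1/2
\qquad (0<z \leq z_0).
\end{equation}

\begin{proposition} \label{prop:35}
Suppose that $z \in (0,z_0]$ and $\beta \in (0,2]$ satisfy
\begin{equation} \label{eqn:beta}
b(z)^4 \, ( 2^{N\beta}+3^{N\beta} ) = 1.
\end{equation}
Then $\nu_z(|A|>T) \simeq T^{-\beta}(\log T)^{\sigma}$ as $T \to \infty$.
\end{proposition}

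\begin{proof}
Write $t = \log T$. A {\em marked segment} is a pair $(g,gf)$ with $f \in W_j$,
viewed as a geodesic in the tree. It is {\em active} for a loop when
$a_{g,gf} \neq 0$. Put
\[
U(T) = \sum_{f \in W_j, \ \chi(f)>T} |f| \, b^{|f|}, \qquad
V(T) = \sum_{f \in W_j} \sum_{g \in F}
\nu_z\bigl( \chi(f)|a_{g,gf}|>T \bigr).
\]

{\em Claim 1.} $U(T) \simeq V(T) \simeq T^{-\beta}t^{\sigma}$.

{\em Verification of Claim 1.} By (\ref{eqn:beta}), we can draw independent
letters $\gs,\gt$ with probabilities $b^42^{N\beta}$ and $b^43^{N\beta}$. Let
$Z_{\ell}$ be the random walk with the corresponding increments $N\log2$ and
$N\log3$. An element of $W_j$ of level $\ell$ has length $4\ell$, and a Lyndon
word of length $\ell$ has $\ell$ distinct cyclic shifts. The probability that
the first $\ell$ random letters form a non-primitive word decays exponentially
in $\ell$. Therefore
\[
T^{\beta}U(T) = 4\sum_{\ell \geq 1} \min(\ell^{\sigma},2^{\ell}) \,
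\bE\bigl[ e^{-\beta(Z_{\ell}-t)} ; Z_{\ell}>t \bigr] + o(1).
\]
Since $\log2/\log3$ is irrational, the key renewal theorem
\cite[Section XI.1]{F1971} shows that
$\sum_{\ell}\bE[e^{-\beta(Z_{\ell}-t)};Z_{\ell}>t]$ tends to
$1/(\beta\,\bE Z_1)$. By Hoeffding's inequality, the terms with
$|\ell\,\bE Z_1-t|>t^{2/3}$ have sum $o(1)$, even with a factor $\ell^3$. This
proves the assertion for $U$.

By (\ref{eqn:transl}), $V(T)$ is the sum of $P_{|f|}(k)$ over the $k \neq 0$ and
$f \in W_j$ with $\chi(f)>T/|k|$. For fixed $k$, Lemma \ref{lemma:34} shows that
the sum over $f$ is $(c_k|k|^{\beta}+o(1))U(T)$. This sum is also at most
$Ck^{-4}U(T/|k|) \leq C'|k|^{\beta-4}U(T)$, for all $k$ and all large $T$. By
dominated convergence, $V(T)/U(T) \to \sum_k c_k|k|^{\beta} \in (0,\infty)$.

\vspace{6pt}

{\em Claim 2.} Given two distinct marked segments, of levels $\ell \geq \ell'$,
at least $\ell'$ edges of the second lie outside the first.

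{\em Verification of Claim 2.} Suppose not. The intersection of the two
geodesics is connected. So it contains the middle part of the second one,
labelled by $\gs$ and $\gt$, together with a $\gp_j$-edge on each side. Hence
the middle parts of the two segments coincide. Both words are positive, so
they traverse this part in the same direction. It follows that the segments
are equal.

\vspace{6pt}

Put $T' = T/t^5$, and call a marked segment $(g,gf)$ {\em big} if
$\chi(f)>T'$.

{\em Claim 3.} The loops having two distinct big active segments have
$\nu_z$-measure $O(T^{-\beta-\kappa})$, for some $\kappa>0$.

{\em Verification of Claim 3.} Define $\ell_0$ by $3^{N\ell_0} = T'$. Big
segments have level at least $\ell_0$. Let $\ell$ be the larger of the two
levels, and let $L = 4\ell$.

By Lemma \ref{lemma:34}, the case $\ell>2\ell_0$ contributes at most
\[
C\sum_{\ell>2\ell_0} \ell^4 2^{\ell} b^{4\ell}
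\leq C'(9b^4)^{\ell_0} b^{4\ell_0} \leq C' 2^{-\ell_0} (T')^{-\beta}.
\]
Here we used (\ref{eqn:z0}) and the inequality $b^4 \leq 3^{-N\beta}$.

Suppose next that $\ell \leq 2\ell_0$. By Claim 2, the loop has length at least
$4L+2\ell_0$. Fix the element $f$ which labels the longer segment, and compare
the weights at $z$ and at $2z$. The loops in question have measure at most
\[
2^{-4L-2\ell_0} \cdot CL\,b(2z)^L
\leq CLb^L \, 2^{L/8-2\ell_0} \leq CLb^L \, 2^{-\ell_0}.
\]
The sum over $f$ is at most $C2^{-\ell_0}U(T')$. As $2^{-\ell_0}$ is a negative
power of $T'$, Claim 3 now follows from Claim 1.

\vspace{6pt}

Write $A = A'+A''$, where $A'$ is the contribution of the marked segments to
(\ref{eqn:A}). Call a loop {\em good} if it has length at most $t^2$ and has at
most one big active segment. A loop $\omega$ has at most $|\omega|^2$ active
segments, and $\sum_{n>t^2}n^2(10z)^n$ decays faster than any power of $T$. So,
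by Claim 3, the loops which are not good contribute $o(T^{-\beta})$ both to
$\nu_z(|A'|>T)$ and to $V(T \pm T/t)$.

For a good loop, the terms of $A'$ coming from segments which are not big have
total absolute value at most $t^4T' = T/t$. Consequently
\[
V(T+T/t) - o(T^{-\beta}) \leq \nu_z(|A'|>T) \leq V(T-T/t) + o(T^{-\beta}),
\]
and Claim 1 gives the required asymptotics for $A'$. Finally,
(\ref{eqn:chi}) gives $|A''(\omega)| \leq |\omega|^2 3^{|\omega|}$. Since
$90z<1$, the variable $A''$ is square integrable. Its tail is thus
$o(T^{-2})$, and adding it to $A'$ does not change the asymptotics.
\end{proof}

\begin{remark} \label{rem:36}
We recall how tails determine a characteristic function near $0$
\cite[Section XVII.5]{F1971}. If $\nu_z(|A|>T)$ varies regularly with index
$-\beta \in (-2,0)$, then $\psi_z(\theta) \simeq \nu_z(|A|>1/|\theta|)$. If the
truncated second moment varies slowly, then
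$\psi_z(\theta) \sim \frac12\theta^2\int_{|A| \leq 1/|\theta|}A^2 d\nu_z$. So
under (\ref{eqn:beta}) we have, as $\theta \to 0$,
\begin{equation} \label{eqn:psi}
\psi_z(\theta) \simeq
\begin{cases}
|\theta|^{\beta}, & \mbox{if $\beta<2$ and $j$ is even,} \\
\theta^2 \log^4|\theta|, & \mbox{if $\beta=2$ and $j$ is odd.}
\end{cases}
\end{equation}
\end{remark}

\section{Finding exponents with the $R$-transform}

The estimate (\ref{eqn:psi}) concerns small values of $z$, far from the
singularity which governs the walk on $H$. By adding a free factor, we make
such a value of $z$ govern the edge of the spectrum. We put
\[
\Gamma_0 = H *_{\langle \gc \rangle} \bigl( \langle \gc \rangle \times F_2 \bigr),
\qquad \Gamma = \Gamma_0 * \bZ.
\]
The element $\gc$ is central in $\Gamma_0$, and
$\Gamma_0/\langle \gc \rangle = (\bZ^2 \wr F) * F_2$.

\begin{proposition} \label{prop:41}
The algebra $\bC\Gamma_0$ contains admissible elements of type $(\alpha,0)$
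for every $\alpha>2$, and also an admissible element of type $(2,2)$. Each of
them is supported on $14$ group elements.
\end{proposition}

\begin{proof}
For a given $j$, let $\xi \in \bC H$ be the sum of the ten letters. We consider
$X = \eta+\varepsilon\xi$, where $j$ and $\varepsilon>0$ will be chosen below.

For $\theta \in [-\pi,\pi]$, put $\tau_{\theta}(\gc^k) = e^{ik\theta}$, and put
$\tau_{\theta} = 0$ on $\Gamma_0 \setminus \langle \gc \rangle$. Being the
extension by zero of a character of a subgroup, $\tau_{\theta}$ is a state on
$\bC\Gamma_0$. If $m_{\theta}$ is the distribution of $X$ with respect to
$\tau_{\theta}$, then
\begin{equation} \label{eqn:mix}
m_X = \frac{1}{2\pi}\int_{-\pi}^{\pi} m_{\theta} \, d\theta.
\end{equation}
The algebras $\bC H$ and $\bC F_2$ are free with respect to $\tau_{\theta}$.
Indeed, $\tau_{\theta}$ vanishes on the ideal generated by $\gc-e^{i\theta}$.
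Modulo this ideal, a centred element of $\bC H$ is a combination of elements
of $H \setminus \langle \gc \rangle$. An alternating product of such elements
and of elements of $F_2 \setminus \{e\}$ is non-trivial in
$\Gamma_0/\langle \gc \rangle$, so $\tau_{\theta}$ vanishes on it.

Let $M_{\theta}$ and $R_{\theta}$ be the moment series and the $R$-transform of
$\xi$ with respect to $\tau_{\theta}$. By Notation \ref{def:33} and by freeness,
\[
M_0(z)-M_{\theta}(z) = \psi_z(\theta), \qquad
K_{\theta}(w) := K_{m_{\theta}}(w)
= K_{\eta}(w) + \frac{R_{\theta}(\varepsilon w)}{w}.
\]
We have $|M_{\theta}| \leq 1$ on the disc $|z| \leq 1/20$. By (\ref{eqn:R}) and
the inverse function theorem, the $R_{\theta}$ are analytic and uniformly
bounded on a disc which is independent of $\theta$ and $j$. They depend on
$M_{\theta}$ in a Lipschitz way, for the supremum norms on the two discs.

It follows that $w^2K_{\theta}'(w)$ differs from $w^2K_{\eta}'(w)$ by
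$O(\varepsilon)$ in $C^1[0,1]$, uniformly in $\theta$ and $j$. In view of
(\ref{eqn:eta}), for small $\varepsilon$ the function $K_{\theta}$ has exactly
one critical point $w_{\theta}$ in $(0,1]$. This is a non-degenerate minimum,
close to $\sqrt3/2$. Lemma \ref{lemma:23} shows that the support of
$m_{\theta}$ has maximum $\lambda_{\theta} = K_{\theta}(w_{\theta})$, and that
\begin{equation} \label{eqn:edge}
m_{\theta}([\lambda_{\theta}-\delta,\lambda_{\theta}])
= C_{\theta}\,\delta^{3/2}(1+O(\delta)),
\end{equation}
uniformly in $\theta$. Here $\lambda_{\theta}$ and $C_{\theta}>0$ are continuous
in $\theta$.

Let $z$ be the small positive solution of $z(1+M_0(z)) = \varepsilon w_0$. It
does not depend on $j$, because $M_0$ does not. It is continuous in
$\varepsilon$ and tends to $0$ with $\varepsilon$. So $b(z)$ takes all
sufficiently small positive values. Given $\beta \in (0,2]$, we can therefore
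take $j$ large, and then choose $\varepsilon$ so that $z \leq z_0$ and
(\ref{eqn:beta}) holds. We take $j$ even if $\beta<2$, and odd if $\beta=2$.

\vspace{6pt}

{\em Claim.} The function $\Delta(\theta) := \lambda_0-\lambda_{\theta}$ is
positive for $\theta \neq 0$, and $\Delta(\theta) \simeq \psi_z(\theta)$ as
$\theta \to 0$.

{\em Verification of Claim.} Since $\lambda_{\theta}$ is the minimum of
$K_{\theta}$ on $(0,1]$,
\begin{equation} \label{eqn:sandwich}
K_0(w_0)-K_{\theta}(w_0) \leq \Delta(\theta)
\leq K_0(w_{\theta})-K_{\theta}(w_{\theta}).
\end{equation}
Let $w$ be either $w_0$ or $w_{\theta}$. Let $z'$ be the small solution of
$z'(1+M_{\theta}(z')) = \varepsilon w$, and write $\psi = \psi_{z'}(\theta)$.
Two applications of (\ref{eqn:R}) give
\[
R_{\theta}(\varepsilon w) = M_0(z')-\psi = R_0(\varepsilon w+z'\psi)-\psi.
\]
Hence, for some $v$ between $\varepsilon w$ and $\varepsilon w+z'\psi$,
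\begin{equation} \label{eqn:diff}
K_0(w)-K_{\theta}(w) = \frac{1-z'R_0'(v)}{w} \, \psi_{z'}(\theta).
\end{equation}
As $z' = O(\varepsilon)$, the fraction is positive. This proves the first
assertion. When $\theta \to 0$, the fraction has the same positive limit for
both choices of $w$.

It remains to show that $\psi_{z'}(\theta) \sim \psi_z(\theta)$. By
(\ref{eqn:chi}), $|A(\omega)| \leq B^{|\omega|}$ for some constant $B$. So on
the disc of radius $1/20$ we have
\[
|M_0-M_{\theta}| \leq \sum_{n \geq 1} 2^{-n}\min(2,|\theta|B^n)
= O(|\theta|^{\kappa})
\]
for some $\kappa>0$. Consequently $w_{\theta}-w_0$ and $z'-z$ are
$O(|\theta|^{\kappa})$. For loops of length at most $\log^2|\theta|$, the ratio
of the weights at $z'$ and at $z$ thus tends uniformly to $1$. The longer
loops have total weight $o(\theta^2)$, which is negligible by (\ref{eqn:psi}).
The claim follows from (\ref{eqn:sandwich}) and (\ref{eqn:diff}).

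\vspace{6pt}

By the claim and (\ref{eqn:psi}), the Lebesgue measure of
$\{\theta : \Delta(\theta) \leq x\}$ is $\simeq x^{1/\beta}$ if $\beta<2$, and is
$\simeq x^{1/2}|\log x|^{-2}$ if $\beta=2$. This set shrinks to $\{0\}$ as
$x \downarrow 0$. From (\ref{eqn:mix}) and (\ref{eqn:edge}) we get
\[
m_X([\lambda_0-\delta,\lambda_0])
\simeq \int_{-\pi}^{\pi} (\delta-\Delta(\theta))_+^{3/2} \, d\theta
= \frac32\int_0^{\delta} (\delta-x)^{1/2} \,
\bigl| \{\Delta \leq x\} \bigr| \, dx.
\]
Thus $X$ has type $(3/2+1/\beta,0)$ if $\beta<2$, and type $(2,2)$ if $\beta=2$.
\end{proof}

We next add one more free generator. When $X$ is a walk on $\bZ^d$, the three
regimes below are those of \cite{C1988, W2000, DPT2024}; see also
\cite{CG2012}. The change of exponent in the critical regime is known as well
from the theory of random surfaces \cite{D1994}. We need a version which
assumes nothing about $X$ beyond its type.

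\begin{proposition} \label{prop:42}
Let $\Pi$ be a group, and let $X \in \bC\Pi$ be admissible, either of type
$(\alpha,0)$ with $\alpha>2$ or of type $(2,2)$. For $r>0$ put
$Y = X+r(\gv+\gv^{-1}) \in \bC[\Pi*\bZ]$. There is an $r_c>0$ for which the
following hold.

$1^o$ If $r>r_c$, then $Y$ has type $(3/2,0)$.

$2^o$ If $r<r_c$ and $X$ has type $(\alpha,0)$, then so does $Y$.

$3^o$ If $r=r_c$ and $X$ has type $(\alpha,0)$ with $2<\alpha<3$, then $Y$ has
type $(\alpha/(\alpha-1),0)$.

$4^o$ If $r=r_c$ and $X$ has type $(2,2)$, then $Y$ has type $(2,0)$.
\end{proposition}

\begin{proof}
The hypothesis ensures that $\int(\lambda_X-t)^{-2}dm_X(t)<\infty$. So
$w_* := G_X(\lambda_X+)$ and $G_X'(\lambda_X+)$ are finite and non-zero. Also
$1<J_X(\lambda_X+)<\infty$, since $m_X$ is not a point mass. On $(0,w_*)$,
freeness and (\ref{eqn:J}) give
\begin{equation} \label{eqn:KY}
K_Y(w) = K_X(w) + \frac{\sqrt{1+4r^2w^2}-1}{w},
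\end{equation}
\[
w^2K_Y'(w) = -\frac{1}{J_X(K_X(w))} + 1 - \frac{1}{\sqrt{1+4r^2w^2}}.
\]
The last function tends to $-1$ at $0$ and has positive derivative. Its limit
at $w_*$ increases strictly with $r$, from a negative to a positive value. We
let $r_c$ be the value of $r$ at which this limit vanishes.

\vspace{6pt}

{\em Case 1: $r>r_c$.} The first zero of $K_Y'$ lies in $(0,w_*)$ and is simple.
So $1^o$ follows from Lemma \ref{lemma:23}.2.

\vspace{6pt}

In the other cases $K_Y'<0$ on $(0,w_*)$, and Lemma \ref{lemma:23}.1 applies
with $\lambda_* = K_Y(w_*-)$. We will find that a derivative of $G_Y$ is
unbounded at $\lambda_*$. This shows that $\lambda_Y = \lambda_*$, and allows us
to use (\ref{eqn:tauber}).

\vspace{6pt}

{\em Case 2: $r<r_c$.} Let $k = \lfloor\alpha\rfloor \geq 2$, so that
$\alpha-1-k \in [-1,0)$. Consider the following property of a smooth function
$f$, at distance $x \downarrow 0$ from an endpoint of its domain:
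\[
\mbox{$f'$ has a finite non-zero limit, and $|f^{(k)}| \simeq x^{\alpha-1-k}$.}
\]
It implies that the lower derivatives are $O(|\log x|)$. The $k$-th derivative
of the inverse function is $-f^{(k)}/(f')^{k+1}$ plus a polynomial in
$1/f',f'',\ldots,f^{(k-1)}$. So the property passes to the inverse function.
By (\ref{eqn:tauber}) it holds for $G_X$, hence for $K_X$. By (\ref{eqn:KY}) and
the inequality $K_Y'(w_*-)<0$ it holds for $K_Y$, hence for $G_Y$. This proves
$2^o$.

\vspace{6pt}

{\em Case 3: $r=r_c$.} We use the identities $K'' = G''/|G'|^3$ and
$G'' = K''/|K'|^3$. Write $w = w_*-x$ and $\delta = K_Y(w)-\lambda_*$, and recall
that $K_Y'(w_*-)=0$. In the situation of $3^o$, formulas (\ref{eqn:tauber}) and
(\ref{eqn:KY}), followed by two integrations, give
\[
K_Y''(w) \simeq x^{\alpha-3}, \qquad |K_Y'(w)| \simeq x^{\alpha-2}, \qquad
\delta \simeq x^{\alpha-1}.
\]
Thus $G_Y''(\lambda_*+\delta) \simeq x^{3-2\alpha} \simeq
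\delta^{\alpha/(\alpha-1)-3}$, which proves $3^o$. In the situation of $4^o$ we
get instead
\[
K_Y''(w) \simeq \frac{1}{x\log^2x}, \qquad
|K_Y'(w)| \simeq \frac{1}{|\log x|}, \qquad
\delta \simeq \frac{x}{|\log x|}.
\]
Thus $G_Y''(\lambda_*+\delta) \simeq |\log x|/x \simeq 1/\delta$, which proves
$4^o$.
\end{proof}

\begin{remark} \label{rem:43}
{\em (Proof of Theorem \ref{thm:11}.)} The group $\Gamma = \Gamma_0*\bZ$ has
$5+2+1$ generators and contains $F_2$. Apply Proposition \ref{prop:42} to the
elements given by Proposition \ref{prop:41}. Its four parts produce admissible
elements $Y \in \bC\Gamma$ of type $(\alpha,0)$ for, respectively,
\[
\alpha = 3/2, \qquad \mbox{every } \alpha>2, \qquad
\mbox{every } \alpha \in (3/2,2), \qquad \alpha=2.
\]
By Remark \ref{def:21}.2, the probability measure proportional to $1+Y$
satisfies (\ref{eqn:llt}) with exponent $\alpha$. Its support has $1+14+2=17$
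elements.
\end{remark}

\section{Some consequences for finitely presented groups}

We prove the two parts of Theorem \ref{thm:12} in turn. By Remark
\ref{def:21}.2, the first one follows from the next proposition.

\begin{proposition} \label{prop:51}
Let ${\cal E}$ be the set of numbers $\alpha-1$ such that some non-amenable
right-angled Artin group has an admissible element of type $(\alpha,0)$. Then
${\cal E}$ meets every open subinterval of $(1/2,\infty)$.
\end{proposition}

\begin{proof}
By (\ref{eqn:eta}) and Lemma \ref{lemma:23}, $\eta$ has type $(3/2,0)$, so
$1/2 \in {\cal E}$. Our class of groups is stable under direct and free products
with $\bZ$. The distribution of $X \otimes 1+1 \otimes (\gv+\gv^{-1})$ is the
classical convolution of $m_X$ with the arcsine law, which has type $(1/2,0)$.
The two exponents add, so ${\cal E}+1/2 \subseteq {\cal E}$. By Proposition
\ref{prop:42}.3, if $x \in {\cal E} \cap (1,2)$ then $1/x \in {\cal E}$.

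Suppose that an open subinterval of $(1/2,\infty)$, of length $d$, misses
${\cal E}$. It contains no multiple of $1/2$. Translating it downwards by a
multiple of $1/2$, we get an interval $(x,y) \subseteq (1/2,1)$ which misses
${\cal E}$. Then $(1/y,1/x)$ misses ${\cal E}$ as well, and has length
$d/(xy) \geq d/(1-d)$. Each repetition of this step lowers the reciprocal of
the length by at least $1$. This cannot go on indefinitely, a contradiction.
\end{proof}

The sum of the elements of $S \times S$ is $X = \eta \otimes \eta \in \bC\Lambda$.
It is a product of two classically independent variables, as in \cite{N2015},
with the semicircle law replaced by the law of $\eta$. By Kesten's formula
\cite{K1959}, $\eta$ is distributed as $2\sqrt3\cos\phi$, where $\phi$ has
density $6\sin^2\phi/(\pi(1+3\sin^2\phi))$ on $[0,\pi]$, and
\begin{equation} \label{eqn:kesten}
1+M_{\eta}(z) = \frac{3}{1+2\sqrt{1-12z^2}}.
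\end{equation}
In particular $\lambda_X = 12$.

\begin{lemma} \label{lemma:52}
The integrals $I_k = \int (1-t/12)^{-k} \, dm_X(t)$ satisfy
\[
I_1 = \frac{24\sqrt3}{7\pi}\log(2+\sqrt3) - \frac97 = 1.2036\ldots,
\qquad I_2 < 2I_1^2.
\]
\end{lemma}

\begin{proof}
Write $X/12 = xy$, where $x = \cos\phi$ and $y$ is an independent copy of $x$.
Put $s = \sin\phi$. Formula (\ref{eqn:kesten}), followed by an application of
$\frac{d}{dx}\,x$, gives
\[
\bE_y \, \frac{1}{1-xy} = \frac{3}{1+2s}, \qquad
\bE_y \, \frac{1}{(1-xy)^2} = \frac{3(2+s)}{s(1+2s)^2}.
\]
Consequently
\[
I_1 = \frac1\pi\int_0^{\pi} \frac{18s^2 \, d\phi}{(1+3s^2)(1+2s)}
= \frac{18}{7\pi}\int_0^{\pi}
\Bigl( \frac{1}{1+2s}+\frac{2s}{1+3s^2}-\frac{1}{1+3s^2} \Bigr) d\phi.
\]
Each of the first two fractions has integral $\frac{2}{\sqrt3}\log(2+\sqrt3)$,
and the third has integral $\pi/2$. This gives the value of $I_1$. Since
$3s(2+s) = (1+2s)^2-(1-s)^2$, we also have
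\[
I_2 = 3 - \frac1\pi\int_0^{\pi} \frac{6}{1+3s^2}
\Bigl( \frac{1-s}{1+2s} \Bigr)^2 d\phi.
\]
The set where $s \leq 1/5$ has measure at least $2/5$, and the integrand
exceeds $1.7$ there. Hence $I_2<2.8<2 \cdot (1.2)^2<2I_1^2$.
\end{proof}

\begin{proposition} \label{prop:53}
Let $Y \in \bC[\Lambda*\Lambda]$ be the sum of the two copies of $X$. Then
$\lambda_Y = 24-12/I_1$.
\end{proposition}

\begin{proof}
We have $w_* := G_X(12+) = I_1/12$ and $J_X(12+) = I_2/I_1^2<2$. By freeness,
$K_Y(w) = 2K_X(w)-1/w$. So (\ref{eqn:J}) and the monotonicity of $J_X$ give
\[
w^2K_Y'(w) = 1-\frac{2}{J_X(K_X(w))} < 0, \qquad 0<w<w_*.
\]
By Lemma \ref{lemma:23}.1, $\lambda_Y \leq \lambda_* := 24-1/w_*$.

Suppose that the inequality is strict. Then $G_Y$ is analytic at $\lambda_*$,
with non-zero derivative. Hence $K_Y$, and with it $K_X$, continues
analytically across $w_*$. As $K_X'(w_*) \neq 0$ by (\ref{eqn:J}), the function
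$G_X$ continues analytically across $\lambda_X$. This is impossible.
\end{proof}

\begin{remark} \label{rem:54}
$1^o$ {\em (Proof of Theorem \ref{thm:12}.2.)} The simple random walk on
$\Lambda*\Lambda$ is $Y/32$. So $\rho = 3/4-3/(8I_1)$, which is (\ref{eqn:rho}).
The Gelfond--Schneider theorem \cite{B1975} says that a quotient of non-zero
logarithms of algebraic numbers is either rational or transcendental. The
quotient $\log(2+\sqrt3)/(i\pi)$ is not real, so it is transcendental. The
same then holds for $I_1$ and for $\rho$.

\vspace{6pt}

$2^o$ If $x$ and $y$ in the proof of Lemma \ref{lemma:52} are replaced by
semicircular variables on $[-1,1]$, then $I_1$ becomes $4(4-\pi)/\pi$. This is
the value which determines the growth of irreducible meandric systems
\cite{LZ1992, N2015}.

\vspace{6pt}

$3^o$ The exponents constructed in Proposition \ref{prop:51} are all rational.
We do not know whether the group in Theorem \ref{thm:11} can be chosen to be
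finitely presented.
\end{remark}

\end{document}
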